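\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}

\begin{document}

\title{Higher order Stam-type inequalities via test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov's Stam-type inequality for the Fisher information of order $p$ is
derived, for arbitrary independent summands, from Bessel's inequality and a dual
description of this functional. No smoothing of the distributions is needed.
We also show that a stronger inequality, stated by Lions and Toscani, fails for
every $p \geq 4$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
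For an integer $p \geq 1$, let $\mathfrak C^p$ be the class of functions $f$ on
$\R$ which are $p-1$ times continuously differentiable, with $f^{(p-1)}$ locally
absolutely continuous. If a random variable $X$ has a density
$f \in \mathfrak C^p$, its score and its Fisher information of order $p$ are
$$
\rho_p = \frac{f^{(p)}}{f}\,1_{\{f>0\}}, \qquad
I^{(p)}(X) = \E\,\rho_p(X)^2 = \int_{f>0} \frac{f^{(p)}(x)^2}{f(x)}\,dx.
$$
If there is no such density, $I^{(p)}(X) = \infty$. For every $X$ we set
$\rho_0 = 1$ and $I^{(0)}(X) = 1$, and we agree that $1/\infty = 0$.

These functionals go back to Lions and Toscani \cite{L-T}, and the above
definition is that of Bobkov \cite{B}. The classical Fisher information
$I = I^{(1)}$ satisfies Stam's inequality $1/I(X+Y) \geq 1/I(X) + 1/I(Y)$ for
independent $X$ and $Y$ (\cite{S}, \cite{Bl}). Our aim is a short proof of the
following higher order version, which is Theorem 1.5 in \cite{B}.

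\begin{theorem}[Bobkov]\label{main}
Let $p \geq 2$ and $1 \leq k \leq p-1$. Any two independent random variables
$X$ and $Y$ satisfy
\begin{equation}\label{stam}
\frac{1}{I^{(p)}(X+Y)} \geq \frac{1}{I^{(p)}(X)} + \frac{1}{I^{(p)}(Y)} +
\frac{1}{I^{(k)}(X)\, I^{(p-k)}(Y)}.
\end{equation}
\end{theorem}

In \cite{B}, this is first established for smooth positive densities, following
an argument from \cite{L-T}. The passage to general distributions occupies much
of that paper. It requires $L^1$-bounds for intermediate derivatives, lower
semi-continuity of $I^{(p)}$ (proved by compactness), and Jensen's inequality
for continuous mixtures of measures. We know of no other proof.

None of these tools is needed if the derivatives are placed on a test function,
that is, on a compactly supported $C^\infty$-function $u:\R \to \R$.

\begin{theorem}\label{dual}
Let $X$ be any random variable, $p \geq 1$, and $0 \leq C < \infty$. Then
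$I^{(p)}(X) \leq C$ if and only if, for all test functions $u$,
\begin{equation}\label{test}
\big(\E\,u^{(p)}(X)\big)^2 \leq C\ \E\,u(X)^2.
\end{equation}
\end{theorem}

With this criterion, \eqref{stam} becomes Bessel's inequality for $u(X+Y)$ with
respect to three orthogonal random variables. The complete argument is contained
in Sections 2 and 3.

Let us indicate the origin of its ingredients. For $p=1$, Theorem \ref{dual} is
due to Huber (\cite{H}, Theorem 4.2; see \cite{R} for extensions to group
models), and we adapt his duality argument to higher derivatives. The products
of scores used below underlie the computation in \cite{L-T}, and the choice of
three of them with vanishing cross terms is taken from \cite{B}. Bessel's
inequality is the dual form of the Jensen and optimization steps in those
papers. Its use with higher order scores recalls the variance bounds of
Bhattacharyya \cite{Bh}. What is gained here is that the argument applies
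directly to all distributions, with no approximation.

The remaining theorems of \cite{B} (1.2, 1.3, 1.4 and 1.6) also receive short
proofs, in Sections 3--5. One of them asserts that, when $X$ is normal,
\eqref{stam} can be strengthened to
\begin{equation}\label{full}
\frac{1}{I^{(p)}(X+Y)} \geq \sum_{j=0}^p \frac{1}{I^{(j)}(X)\, I^{(p-j)}(Y)}.
\end{equation}
As explained in \cite{B}, an equivalent relation is stated in \cite{L-T} without
the normality assumption, but its proof has a gap. Bobkov suggested that
\eqref{full} should nevertheless hold in general. This turns out to be false.

\begin{theorem}\label{counter}
Let $p \geq 4$. If $X$ and $Y$ are independent and have the same Gamma
distribution with a sufficiently large shape parameter, then \eqref{full} fails.
\end{theorem}

For $p=2$, \eqref{full} coincides with \eqref{stam}. We do not know whether it
holds for $p=3$.

The paper is divided as follows.

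\vskip2mm
1. Introduction.

2. Scores and test functions.

3. Stam-type inequalities.

4. Continuity along convolutions.

5. Two lower bounds.

6. A counterexample among Gamma distributions.

\section{{\bf Scores and test functions}}

\noindent
Fix a test function $\chi$ such that $0 \leq \chi \leq 1$ and $\chi = 1$ near
the origin.

\begin{lemma}\label{parts}
If $p \geq 1$ and $I^{(p)}(X) < \infty$, then $I^{(p)}(X) > 0$,
$\E\,\rho_p(X) = 0$, and, for all test functions $u$,
\begin{equation}\label{ibp}
\E\,u(X)\rho_p(X) = (-1)^p\ \E\,u^{(p)}(X).
\end{equation}
\end{lemma}

\begin{proof}
A zero of a function at which its derivative exists and is non-zero is an
isolated zero, so there are at most countably many such points. Applying this
to $f,f',\dots,f^{(p-1)}$ in turn, we see that $f^{(p)} = 0$ a.e.\ on $\{f=0\}$.
Hence $f^{(p)} = \rho_p f$ a.e.\ on $\R$, and \eqref{ibp} follows by integrating
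by parts $p$ times. Since a density cannot be a polynomial, we also get
$I^{(p)}(X) > 0$. Finally, take $u(x) = \chi(x/n)$ in \eqref{ibp}. As
$n \to \infty$, the right-hand side is $O(n^{-p})$, while the left-hand side
tends to $\E\,\rho_p(X)$ by dominated convergence.
\end{proof}

For $p=0$, the identity \eqref{ibp} is trivially true for every $X$.

\begin{proof}[Proof of Theorem \ref{dual}]
If $I^{(p)}(X) \leq C$, then \eqref{test} follows from \eqref{ibp} by Cauchy's
inequality.

Conversely, assume \eqref{test}, and let $\mu$ be the law of $X$. Then
$u \mapsto (-1)^p \int u^{(p)}\,d\mu$ is a well-defined linear functional of
norm at most $\sqrt C$ on a subspace of $L^2(\mu)$. By the Riesz representation
theorem, there is a function $r$ with $\int r^2\,d\mu \leq C$ such that
$$
(-1)^p \int u^{(p)}\,d\mu = \int u\,r\,d\mu
$$
for all test functions $u$. That is, the $p$-th distributional derivative of
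$\mu$ is the finite signed measure $r\,d\mu$. The same is true of a $(p-1)$-fold
primitive $G$ of the bounded function
$$
R(x) = \int_{(-\infty,x]} r\,d\mu
$$
(with $G=R$ if $p=1$). A distribution on the line whose $p$-th derivative
vanishes is a polynomial. Hence $\mu$ has a density $f = G + P$, where $P$ is a
polynomial of degree less than $p$. But then $R(x) = \int_{-\infty}^x rf\,dy$ is
absolutely continuous. Therefore $f \in \mathfrak C^p$ and $f^{(p)} = rf$ a.e.,
so that $I^{(p)}(X) = \int r^2\,d\mu \leq C$.
\end{proof}

\section{{\bf Stam-type inequalities}}

\noindent
Let $X$ and $Y$ be independent, let $S = X+Y$, and fix $p \geq 1$. We write
$\rho_j$ for the scores of $X$ and $\tau_j$ for those of $Y$. For
$0 \leq j \leq p$, put
$$
A_j = I^{(j)}(X)\, I^{(p-j)}(Y) \in (0,\infty],
$$
and, whenever $A_j$ is finite,
$$
\xi_j = \rho_j(X)\,\tau_{p-j}(Y), \qquad \text{so that} \quad \E\,\xi_j^2 = A_j.
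$$

\begin{proposition}\label{bessel}
Let $J \subset \{0,\dots,p\}$ be a set of indices with $A_j < \infty$, such that
the $\xi_j$, $j \in J$, are pairwise orthogonal. Then
$$
\frac{1}{I^{(p)}(S)} \geq \sum_{j \in J} \frac{1}{A_j}.
$$
\end{proposition}

\begin{proof}
We may assume that $J$ is non-empty. Given a test function $u$, apply
\eqref{ibp} first in $X$ with $Y$ fixed, and then in $Y$ with $X$ fixed. Fubini's
theorem applies, since the derivatives of $u$ are bounded and the scores are
integrable. For every $j \in J$, this gives
$$
\E\,u(S)\,\xi_j = (-1)^j\ \E\,u^{(j)}(S)\,\tau_{p-j}(Y) = (-1)^p\ \E\,u^{(p)}(S).
$$
Hence, by Bessel's inequality,
$$
\E\,u(S)^2 \geq \sum_{j \in J} \frac{(\E\,u(S)\,\xi_j)^2}{\E\,\xi_j^2}
= \big(\E\,u^{(p)}(S)\big)^2\, \sum_{j \in J} \frac{1}{A_j}.
$$
It remains to apply Theorem \ref{dual} to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
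Let $J$ consist of those $j \in \{0,k,p\}$ for which $A_j$ is finite. The other
indices contribute nothing to the right-hand side of \eqref{stam}. By
independence,
$$
\E\,\xi_i \xi_j = \E\big[\rho_i(X)\rho_j(X)\big]\
\E\big[\tau_{p-i}(Y)\tau_{p-j}(Y)\big].
$$
If $i<j$ belong to $J$, then $i=0$ or $j=p$. In the first case the first factor
is $\E\,\rho_j(X) = 0$, and in the second case the second factor is
$\E\,\tau_{p-i}(Y) = 0$, by Lemma \ref{parts}. Thus Proposition \ref{bessel}
applies and yields \eqref{stam}.
\end{proof}

If $X \sim N(a,\sigma^2)$, then $\rho_j(x) = (-\sigma)^{-j} H_j((x-a)/\sigma)$,
where $H_j$ are the monic Hermite polynomials. By their orthogonality, the first
factor above vanishes for all $i \neq j$, and $J$ may include every index with
$A_j < \infty$. This gives:

\begin{corollary}[\cite{B}, Theorem 1.6]
If $X$ is normal and independent of $Y$, then \eqref{full} holds.
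\end{corollary}

\section{{\bf Continuity along convolutions}}

\noindent
The properties on which the original proof of Theorem \ref{main} rests are now
immediate.

\begin{proposition}[\cite{B}, Proposition 7.1 and Theorem 1.4]
Let $p \geq 1$. If $X_n \Rightarrow X$ in distribution, then
$I^{(p)}(X) \leq \liminf_n I^{(p)}(X_n)$. If $Z$ is any random variable
independent of $X$, then $I^{(p)}(X + \ep Z) \to I^{(p)}(X)$ as $\ep \to 0$.
\end{proposition}

\begin{proof}
Let $\liminf_n I^{(p)}(X_n) < C < \infty$. Then \eqref{test} holds for
infinitely many $X_n$. Since $u^{(p)}$ and $u^2$ are bounded and continuous, it
holds for $X$ as well, so $I^{(p)}(X) \leq C$. This proves the first claim. For
the second, combine it with the bound $I^{(p)}(X + \ep Z) \leq I^{(p)}(X)$. This
bound is trivial if $I^{(p)}(X) = \infty$, and otherwise it is Proposition
\ref{bessel} with $J = \{p\}$.
\end{proof}

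\section{{\bf Two lower bounds}}

\noindent
The first bound is of Cram\'er--Rao type. Since
$\E\,H_p(Z)^2 = I^{(p)}(Z) = p!$ for $Z \sim N(0,1)$, its case $H = H_p$ contains
Theorem 1.2 of \cite{B}: if $\E\,H_p(X)^2 = \E\,H_p(Z)^2$, then
$I^{(p)}(X) \geq I^{(p)}(Z)$.

\begin{proposition}
If $I^{(p)}(X)$ is finite and $H$ is a monic polynomial of degree $p \geq 1$,
then $I^{(p)}(X)\ \E\,H(X)^2 \geq (p!)^2$.
\end{proposition}

\begin{proof}
Let $u_n(x) = H(x)\chi(x/n)$, so that $u_n^2 \leq H^2$. The polynomial
$H^{(p-j)}$ has degree $j$, and $|x| = O(n)$ on the support of $u_n$. Hence the
functions
$$
u_n^{(p)}(x) = \sum_{j=0}^p \binom{p}{j} H^{(p-j)}(x)\,n^{-j}\chi^{(j)}(x/n)
$$
are uniformly bounded, and they converge pointwise to $p!$. Apply \eqref{test}
to $u_n$ with $C = I^{(p)}(X)$ and let $n \to \infty$.
\end{proof}

The second bound involves $I_4(X) = \E\,\rho_1(X)^4$. With $1/3$ in place of
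$4/9$, it is Theorem 1.3 of \cite{B}. The integration by parts behind it is a
familiar device (cf.\ \cite{L-V}, and Proposition 11.2 in \cite{B}).

\begin{proposition}
For every random variable $X$,
$$
I^{(2)}(X) \geq \frac{4}{9}\,I_4(X) \geq \frac{4}{9}\,I(X)^2.
$$
\end{proposition}

\begin{proof}
The second inequality is Cauchy's. For the first, assume that $I^{(2)}(X)$ is
finite, and put $g = f + \ep$ with $\ep > 0$. The function $w = f'^3/g^2$ is
locally absolutely continuous. Using $3st \leq s^2 + \frac94 t^2$ and
$f'' = \rho_2 f$, we have almost everywhere
$$
w' = \frac{3f'^2 f''}{g^2} - \frac{2f'^4}{g^3}
\leq \frac94\,\frac{f''^2}{g} - \frac{f'^4}{g^3}
\leq \frac94\,\rho_2^2\, f - \frac{f'^4}{g^3}.
$$
Hence, for all $a<b$,
$$
\int_a^b \frac{f'^4}{(f+\ep)^3}\,dx \leq \frac94\,I^{(2)}(X) + w(a) - w(b).
$$
As $f$ is integrable and $f'$ is continuous, $|f'|$ cannot stay away from zero
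on a half-axis. So we may let $a \to -\infty$ and $b \to \infty$ along sequences
on which $f'$, and therefore $w$, tends to zero. Then let $\ep \downarrow 0$ and
use monotone convergence.
\end{proof}

\section{{\bf A counterexample among Gamma distributions}}

\noindent
Let $X_n$ have density $f_n(x) = x^{n-1} e^{-x}/\Gamma(n)$, $x>0$, and write
$(a)_m = a(a+1)\cdots(a+m-1)$, $(a)_0 = 1$. We use Gauss's summation formula
(\cite{W-W}, \S 14.11): for $a,b \geq 0$ and $c > a+b$,
$$
\sum_{m=0}^\infty \frac{(a)_m\,(b)_m}{m!\,(c)_m} =
\frac{\Gamma(c)\,\Gamma(c-a-b)}{\Gamma(c-a)\,\Gamma(c-b)}.
$$

\begin{lemma}
For $p \geq 1$ and $n > 2p$,
\begin{equation}\label{series}
I^{(p)}(X_n) = \sum_{m=p}^\infty \binom{m-1}{p-1}^2 \frac{m!}{(n)_m} < \infty.
\end{equation}
Consequently, for every fixed $p \geq 0$, as $n \to \infty$,
\begin{equation}\label{asymp}
\frac{1}{I^{(p)}(X_n)} = \frac{n^p}{p!}\,\Big(1 - \frac{d_p}{n} + O(n^{-2})\Big),
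\end{equation}
where $d_p = p(p-1)(p-2) + \frac72\,p(p-1) + 2p$.
\end{lemma}

\begin{proof}
We have $f_n \in \mathfrak C^p$ and $f_n' = f_{n-1} - f_n$, so
$f_n^{(p)} = \sum_{i=0}^p (-1)^{p-i} \binom{p}{i} f_{n-i}$. For
$0 \leq i,j \leq p$, Gauss's formula gives
$$
\int_0^\infty \frac{f_{n-i}\,f_{n-j}}{f_n}\,dx =
\frac{\Gamma(n)\,\Gamma(n-i-j)}{\Gamma(n-i)\,\Gamma(n-j)} =
\sum_{m=0}^\infty \frac{(i)_m}{m!}\,\frac{(j)_m}{m!}\,\frac{m!}{(n)_m}.
$$
Hence $I^{(p)}(X_n)$ is finite and equals $\sum_m c_m^2\,m!/(n)_m$, where
$$
c_m = \sum_{i=0}^p (-1)^{p-i} \binom{p}{i} \frac{(i)_m}{m!}.
$$
Since $(i)_m/m!$ is the coefficient of $z^m$ in $(1-z)^{-i}$, the number $c_m$
is the coefficient of $z^m$ in $((1-z)^{-1} - 1)^p = z^p (1-z)^{-p}$. This
proves \eqref{series}.

For $m \geq p+2$, the ratio $(n)_{p+2}/(n)_m$ is non-increasing in $n$.
Comparing with the convergent series at $n = 2p+1$, we find that these terms
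contribute $O(n^{-p-2})$ to \eqref{series}. Thus
$$
I^{(p)}(X_n) = \frac{p!}{(n)_p}\,\Big(1 + \frac{p^2(p+1)}{n+p} + O(n^{-2})\Big).
$$
Since $(n)_p = n^p\,\big(1 + \frac{p(p-1)}{2n} + O(n^{-2})\big)$ and
$p^2(p+1) - \frac12\,p(p-1) = d_p$, we obtain \eqref{asymp}. The case $p=0$ is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $X$ and $Y$ be independent copies of $X_n$, so that $X+Y$ has density
$f_{2n}$. Multiply \eqref{full} by $p!\,(2n)^{-p}$. By \eqref{asymp}, up to
$O(n^{-2})$ the left-hand side becomes $1 - d_p/(2n)$, and the right-hand side
becomes
$$
2^{-p} \sum_{j=0}^p \binom{p}{j} \Big(1 - \frac{d_j + d_{p-j}}{n}\Big)
= 1 - \frac{2\,\E\,d_K}{n},
$$
where $K$ is binomial with parameters $p$ and $1/2$. The factorial moments of
$K$ give
$$
\E\,d_K = \frac18\,p(p-1)(p-2) + \frac78\,p(p-1) + p.
$$
So the left-hand side minus the right-hand side equals
$$
\frac{1}{n}\,\Big(2\,\E\,d_K - \frac{d_p}{2}\Big) + O(n^{-2}) =
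\frac{p\,\big(4 - (p-1)(p-2)\big)}{4n} + O(n^{-2}).
$$
For $p \geq 4$, this is negative for all large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} A. Bhattacharyya. On some analogues of the amount of information
and their use in statistical estimation. Sankhy\=a 8 (1946), 1--14.

\bibitem{Bl} N. M. Blachman. The convolution inequality for entropy powers.
IEEE Trans. Inform. Theory 11 (1965), 267--271.

\bibitem{B} S. G. Bobkov. Fisher-type information involving higher order
derivatives. arXiv:2412.10200 (2024).

\bibitem{H} P. J. Huber. Robust Statistics. Wiley, New York, 1981.

\bibitem{L-T} P.-L. Lions and G. Toscani. A strengthened central limit theorem
for smooth densities. J. Funct. Anal. 129 (1995), 148--167.

\bibitem{L-V} P.-L. Lions and C. Villani. R\'egularit\'e optimale de racines
carr\'ees. C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 1537--1541.

\bibitem{R} P. Ruckdeschel. Fisher information in group-type models.
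arXiv:1005.1027 (2010).

\bibitem{S} A. J. Stam. Some inequalities satisfied by the quantities of
information of Fisher and Shannon. Information and Control 2 (1959), 101--112.

\bibitem{W-W} E. T. Whittaker and G. N. Watson. A Course of Modern Analysis.
4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
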